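\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title{Polynomial thresholds for Roth's one-sided discrepancy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $s_1,\dots,s_N$ be real numbers with sum zero and $1\le|s_n|\le\Lambda$. We prove that if $k$ is large and $N\ge k^{C(\varepsilon)}$, then some $k$-term arithmetic progression $P$ satisfies
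$$\sum_{n\in P}s_n\ge k^{1/3-\varepsilon}.$$
The exponent $1/3$ is best possible, whichever constant (independent of $\Lambda$) is put in place of $C(\varepsilon)$. In particular, Roth's one-sided bound of order $k^{1/2}$ has no such polynomial threshold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $s_1,\dots,s_N$ be real numbers satisfying
\begin{equation}\label{eq:class}
\sum_{n=1}^Ns_n=0,\qquad 1\le|s_n|\le\Lambda.
\end{equation}
Roth \cite{roth64,roth67} showed that such a sequence cannot be balanced on all arithmetic progressions. As soon as $N$ exceeds a fixed power of $k$, some $k$-term progression $P\subset\{1,\dots,N\}$ has $|\sum_{n\in P}s_n|\gg k^{1/2}$. The same mean square argument gives his $N^{1/4}$ theorem for progressions of unrestricted length, which is sharp by work of Beck \cite{beck} and of Matou\v{s}ek and Spencer \cite{ms}. A mean square says nothing about signs, however. If $s_n$ records membership of a set, we learn that the set is either too dense or too sparse on $P$, whereas a density increment requires the former. The one-sided problem is to estimate
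$$D(k,N,\Lambda)=\inf_s\max_P\sum_{n\in P}s_n,$$
where $s$ runs over the sequences \eqref{eq:class} and $P$ over the $k$-term progressions in $\{1,\dots,N\}$.

\medskip

In 1967, Roth \cite{roth67} proved that for $k\gg\Lambda^4$,
\begin{equation}\label{eq:roth}
D(k,N,\Lambda)\gg\Lambda^{-1}k^{1/2}\qquad\text{whenever }N>N_1(\Lambda,k).
\end{equation}
We refer to S\'ark\"ozy and Stewart \cite{ss} for an account of this series of papers and of related work. In contrast with the two-sided theorem, the threshold $N_1$ is far from polynomial in $k$. This leaves open how large a one-sided irregularity must be when $N$ is a power of $k$, and we know of no earlier result that determines it. Our main result is the following lower bound.

\begin{theorem}\label{th:lower}
For every $\varepsilon>0$ there are $c,C>0$ such that the following holds for all large $k$ and all $N\ge k^C$. If $f:\{1,\dots,N\}\to[-1,1]$ satisfies $\sum_nf(n)=0$ and $\sum_nf(n)^2\ge k^{-c}N$, then some $k$-term arithmetic progression $P\subset\{1,\dots,N\}$ has
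$$\sum_{n\in P}f(n)\ge k^{1/3-\varepsilon}.$$
\end{theorem}

Thus $D(k,N,\Lambda)\ge k^{1/3-\varepsilon}$ whenever $\Lambda\le k^{c/2}$ and $N\ge k^C$. Taking $f=1_A-\alpha$, we also see that a set $A\subset\{1,\dots,N\}$ of density $\alpha$, with $\alpha(1-\alpha)\ge k^{-c}$, has at least $\alpha k+k^{1/3-\varepsilon}$ elements in some $k$-term progression. In view of \eqref{eq:roth} one might expect that $1/3$ can be replaced by $1/2$. It cannot be improved at all.

\begin{theorem}\label{th:upper}
\begin{enumerate}[(a)]
\item For all $\varepsilon,C>0$ there is a constant $\Lambda$ such that $D(k,N,\Lambda)\le k^{1/3+\varepsilon}$ for all large $k$ and all $k^2\le N\le k^C$.
\item If $k$ is large and $k^2\le N\le\exp(k^{1/2})$, then for some $\Lambda\ll\log k\log N$ we have
$$D(k,N,\Lambda)\ll k^{1/3}(\log N)^{2/3}(\log k)^{1/2}.$$
\end{enumerate}
\end{theorem}

So $1/3$ is the exact exponent obtainable from a threshold $N\ge k^C$ with $C$ independent of $\Lambda$. Part (b) shows that, if $\Lambda$ may grow like $k^{o(1)}$, the exponent stays at $1/3$ until $N=\exp(k^{o(1)})$. Taking $\log N\sim k^{1/11}$ in (b) shows that no valid threshold in \eqref{eq:roth} can be smaller than about $\exp(k^{1/11})$ for a suitable $\Lambda=k^{1/11+o(1)}$. We stress that the examples in (a) have $\Lambda$ large in terms of $C$. For $\pm1$ sequences, or when $C$ is allowed to depend on $\Lambda$, we do not determine the exponent, and it may well be $1/2$.

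\medskip

We outline the proof of Theorem~\ref{th:lower}. Suppose that all sums $X$ of $f$ over $k$-term progressions are at most $K$. Then $K-X$ is a nonnegative function of the progression, with mean $O(K)$. It follows that the fractions with any one denominator carry only $O(K/k)$ of the Fourier energy of $f$. We test $K-X$ against a function $Y$ built from part of the spectrum of $f$. For denominators up to $2k$, we bound all moments of $Y$ (Section~\ref{sec:small}). For larger denominators, and for frequencies far from all rationals of small height, we show that the mean of $XY^2$ is at most about $k^2(K/k)^{1/2}$ (Sections~\ref{sec:tri} and~\ref{sec:main}). Each case forces $K^3$ to be at least about $k$. The examples are constructed in Section~\ref{sec:sharp}.

\section{Notation and prerequisites}
Write $[N]=\{1,\dots,N\}$, $\T=\mathbf R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. The distance from $\theta$ to the nearest integer is $\|\theta\|$, and $\tau$ is the divisor function. Progressions have positive common difference. Functions on $[N]$ are extended by zero to $\Z$, and we put
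$$\hat f(\xi)=\frac1N\sum_nf(n)e(-\xi n),\qquad X(n,q)=\sum_{i=0}^{k-1}f(n+iq).$$
For $r\ge1$ we define
$$P_rf(x)=\frac rN\sum_{n\equiv x\ (r)}f(n),\qquad f_r(x)=\sum_{\substack{a\bmod r\\(a,r)=1}}\hat f(a/r)e(ax/r),\qquad e_r=\sum_{\substack{a\bmod r\\(a,r)=1}}|\hat f(a/r)|^2.$$
Then $P_rf=\sum_{d\mid r}f_d$ and $f_r=\sum_{d\mid r}\mu(r/d)P_df$. For a periodic function on $\Z$ or $\Z^2$, the symbol $\M$ denotes the mean over a full period, and $\M_s$ denotes the conditional mean given the residues of the variables modulo $s$.

\medskip

In Sections~\ref{sec:prelim}--\ref{sec:main} we fix $\delta\in(0,1/100)$ and set
$$J=\lceil9/\delta\rceil,\qquad B=k^{4J+4},\qquad R=B^6.$$
We then fix integers $m\ge2$ and $C$, depending only on $\delta$, with $R^{6/m}\le k^\delta$ and $k^{C/3}\ge R^{100m}$. The integer $k$ is large in terms of $\delta$, so that in particular $\tau(r)\le k^\delta$ for $r\le k^{3C}$. Besides the usual $O(\cdot)$ and $\ll$, we write $U\lessapprox V$ if $U\le k^{O(\delta)}V$, where the constant in the exponent is \emph{absolute}. Except in Lemma~\ref{lem:window} and the final deduction of Theorem~\ref{th:lower}, we assume in those sections that
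\begin{equation}\label{eq:N}
k^{C/3}\le N\le2k^C.
\end{equation}

We use two standard inequalities. The large sieve \cite{mont} states that if $\Xi\subset\T$ is $\beta$-separated and $I$ is an interval of integers, then
$$\sum_{\xi\in\Xi}\Big|\sum_{n\in I}b_ne(\xi n)\Big|^2\le(|I|+\beta^{-1})\sum_{n\in I}|b_n|^2.$$
Bonami's inequality \cite{bonami} states that a real multilinear polynomial $G$ of degree at most $d$ in independent uniform signs satisfies $\|G\|_{2m}\le(2m-1)^{d/2}\|G\|_2$.

\section{Preliminary observations}\label{sec:prelim}
We shall need to pass to subintervals, so we relax the condition that $f$ has sum zero.

\begin{definition}
Let $K\ge1$ and $\eta=K/k$. A function $f:[N]\to[-1,1]$ is \emph{$K$-admissible} if its sum over every $k$-term progression in $[N]$ is at most $K$, and $\sum_nf(n)\ge-\eta N$.
\end{definition}

Cutting a progression $P\subset[N]$ of any length into blocks of $k$ terms and a remainder, we see that a $K$-admissible function satisfies
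\begin{equation}\label{eq:blocks}
\sum_{n\in P}(\eta-f(n))\ge-k.
\end{equation}
Suppose that $w:P\to[0,1]$ has total variation $O(1)$. Apply \eqref{eq:blocks} to the runs of consecutive terms in the set $\{1-w>t\}$, and integrate over $t\in[0,1]$. This gives
\begin{equation}\label{eq:weight}
\sum_{n\in P}w(n)(\eta-f(n))\le\sum_{n\in P}(\eta-f(n))+O(k).
\end{equation}

\begin{lemma}\label{lem:window}
Let $f$ be $K$-admissible, and partition $[N]$ into intervals $V$ of length at least $k^2$. Let $\Theta(V)\in[0,2]$ be numbers whose average, weighted by length, is at least $\theta>0$. Then there is an interval $V$ with $\Theta(V)\ge\theta/2$ on which $f$ is (after translation) $O(K/\theta)$-admissible.
\end{lemma}
\begin{proof}
By \eqref{eq:blocks}, the mean of $f$ on each $V$ is at most $2\eta$, and these means average to at least $-\eta$. By Markov's inequality, the intervals with mean below $-15\eta/\theta$ have total weight at most $\theta/5$. They contribute less than $\theta/2$ to the average of $\Theta$.
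\end{proof}

The next lemma starts from the familiar fact that a one-sided bound controls the $L^1$-norm (compare \cite[Lemma 3.2]{bedert}).

\begin{lemma}\label{lem:energy}
Let $f$ be $K$-admissible and $1\le q\le N/k^2$. Then:
\begin{enumerate}[(i)]
\item $\sum_{n\in\Z}|X(n,q)|\le7KN$;
\item $\M|P_qf|\le7\eta$ and $\M|f_q|\le7\eta\tau(q)$;
\item if $\Xi$ is $1/N$-separated and $\|q\xi\|\le1/(4k)$ for all $\xi\in\Xi$, then $\sum_{\xi\in\Xi}|\hat f(\xi)|^2\ll\eta$. In particular $e_q\ll\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $2kq\le2N/k$ of the progressions meet $[N]$ without being contained in it, and always $|X|\le k$. Hence $\sum_n\max(X(n,q),0)\le3KN$. As $\sum_nX(n,q)\ge-KN$, part (i) follows. Part (ii) follows from $\sum_{n\equiv x\,(q)}X(n,q)=k\sum_{n\equiv x\,(q)}f(n)$ and M\"obius inversion.

For (iii), note that $X(\cdot,q)$ is supported on an interval of length at most $2N$, and $\sum_nX(n,q)^2\le7KkN$. Moreover
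$$\sum_nX(n,q)e(-\xi n)=N\hat f(\xi)\sum_{i=0}^{k-1}e(iq\xi),$$
and the last sum has modulus at least $k/2$ for $\xi\in\Xi$. Now apply the large sieve.
\end{proof}

Finally, we record the form of the Cauchy--Schwarz inequality that Roth \cite{roth73} used for Chowla's cosine problem (see also \cite[Lemma 4.1]{bedert}).

\begin{lemma}\label{lem:cs}
Let $u\ge0$ and $Y$ be real random variables with
$$\E u\ll K,\qquad|\E uY|\gtrapprox k,\qquad\E uY^2\lessapprox k^2\eta^{1/2}.$$
Then $K\gtrapprox k^{1/3}$.
\end{lemma}
\begin{proof}
The inequality $(\E uY)^2\le\E u\cdot\E uY^2$ gives $K\eta^{1/2}=(K^3/k)^{1/2}\gtrapprox1$.
\end{proof}

\section{Rational frequencies with small denominator}\label{sec:small}
In this section we treat the case in which much of the energy of $f$ lies on denominators $r\le2k$. The argument is close in spirit to the level-$d$ inequalities of Keller, Lifshitz and Marcus \cite{klm} and of Green and Sawhney \cite{gs}. It rests on two moment estimates. The first adapts an induction familiar from upper tail problems, as in \cite{jor}.

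\begin{lemma}\label{lem:moments}
For $r\le2k$, let $Z_r\ge0$ be a function on $\Z$ or $\Z^2$ with period $r$ in each variable. Suppose that $\sum_{r:\,s\mid r}\M_sZ_r\le G$ pointwise for every $s\ge1$. Then $\M(\sum_rZ_r)^m\le(k^\delta G)^m$.
\end{lemma}
\begin{proof}
Let $0\le j<m$, and let $L$ be the least common multiple of $r_1,\dots,r_j$. By the Chinese remainder theorem, $\M_LZ_r=\M_{(L,r)}Z_r$. Hence $\M_L\sum_rZ_r\le\tau(L)G\le k^\delta G$. Since $Z_{r_1}\cdots Z_{r_j}$ has period $L$, we get
$$\M\Big(Z_{r_1}\cdots Z_{r_j}\sum_rZ_r\Big)\le k^\delta G\cdot\M(Z_{r_1}\cdots Z_{r_j}).$$
Sum over $r_1,\dots,r_j$ and use induction on $j$.
\end{proof}

The second is a square function inequality, proved by the symmetrisation method of Bourgain \cite{bourgain}; see also \cite[Chapter 10]{odonnell}.

\begin{lemma}\label{lem:square}
For $r\le2k$, let $Y_r(n,q)$ be a real function with period $r$ in each variable. Suppose that for each $q$, all frequencies of $Y_r(\cdot,q)$ have denominator exactly $r$. Then, with norms taken with respect to $\M$,
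$$\Big\|\sum_rY_r\Big\|_{2m}\lessapprox\Big\|\sum_rY_r^2\Big\|_m^{1/2}.$$
\end{lemma}
\begin{proof}
Regard the underlying probability space as a product over the primes $p\le2k$. For a set $S$ of primes, let $Y_S$ be the sum of those $Y_r$ for which $S$ is the set of prime factors of $r$. Then $Y_S$ depends only on the coordinates in $S$ and has mean zero in each of them. Only sets of size at most $d=o(\log k)$ occur.

If $Z$ has mean zero, $Z'$ is an independent copy, $\epsilon$ is an independent uniform sign and $a$ is a constant, then
$$\|a+Z\|_{2m}\le\|a+Z-Z'\|_{2m}=\|a+\epsilon(Z-Z')\|_{2m}\le\|a+2\epsilon Z\|_{2m}.$$
We apply this in each coordinate in turn, and then apply Bonami's inequality to the signs:
$$\Big\|\sum_SY_S\Big\|_{2m}\le\Big\|\sum_S2^{|S|}Y_S\prod_{p\in S}\epsilon_p\Big\|_{2m}\le(8m)^{d/2}\Big\|\sum_SY_S^2\Big\|_m^{1/2}.$$
Here $(8m)^{d/2}\le k^\delta$. The number of $r\le2k$ belonging to a given $S$ is at most $(2k)^{\delta/2}\prod_{p\in S}(p^{\delta/2}-1)^{-1}\le k^\delta$, so $\sum_SY_S^2\le k^\delta\sum_rY_r^2$.
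\end{proof}

\begin{proposition}\label{prop:small}
If $f$ is $K$-admissible and $\sum_{r\le2k}e_r\ge k^{-2\delta}$, then $K\gtrapprox k^{1/3}$.
\end{proposition}
\begin{proof}
We may assume that $K\le k^{1/3}$. Let $h(r)\le r/2$ be the distance from $k$ to the nearest multiple of $r$. The $r$ with $h(r)=0$ divide $k$, so they carry energy $O(k^\delta\eta)$, which is negligible. Hence there is an $h\in[1,k]$ such that
$$\mathcal R=\{r\le2k:h\le h(r)<2h\}$$
satisfies $\sum_{r\in\mathcal R}e_r\gtrapprox1$. For every $s\ge1$ we have
\begin{equation}\label{eq:count}
\#\{r\in\mathcal R:s\mid r\}\lessapprox1+h/s.
\end{equation}
This is trivial if $2h>k$. Otherwise each such $r$ divides a positive integer $k-j$ with $|j|<2h$ and $j\equiv k\pmod s$, and we use the divisor bound. Taking $s=1$ and recalling that $e_r\ll\eta$, we find
\begin{equation}\label{eq:hlarge}
h\gtrapprox k/K.
\end{equation}

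For $r\in\mathcal R$ put
$$Y_r(n,q)=1_{(q,r)=1}\sum_{i=0}^{k-1}f_r(n+iq),\qquad Y=\sum_{r\in\mathcal R}Y_r.$$
By Parseval's identity,
$$v_r:=\M Y_r^2=\frac{e_r}r\sum_{\substack{b\bmod r\\(b,r)=1}}\frac{\sin^2(\pi h(r)b/r)}{\sin^2(\pi b/r)}\le h(r)e_r.$$
The terms with $1\le b\le x:=r/(2h(r))$ are $\gg h^2$, and there are at least $\max(1,x\varphi(r)/r-\tau(r))\gtrapprox x$ of them. Thus $v_r\gtrapprox he_r$, and $\sum_{r\in\mathcal R}v_r\gtrapprox h$.

\begin{claim}
For every $s\ge1$ we have $\sum_{r\in\mathcal R,\ s\mid r}\M_sY_r^2\lessapprox h^2\eta+K^2$.
\end{claim}
\begin{proof}[Proof of the claim]
The function $f_r$ sums to zero over a full period. So if $(q,r)=1$, then $\pm Y_r(n,q)$ is the sum of $f_r$ over $h(r)$ distinct residues modulo $r$. Lemma~\ref{lem:energy}(ii) gives $|Y_r|\le r\M|f_r|\lessapprox K$. With \eqref{eq:count}, this settles the case $s>h$.

Now let $s\le h$ and $s\mid r$, and fix $q$ coprime to $r$. Comparing $Y_r(n,q)$ with $Y_r(n+jq,q)$ for $0\le j<s$, we get
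$$Y_r(n,q)^2\le\frac3s\sum_{j=0}^{s-1}Y_r(n+jq,q)^2+3s\sum_{j=0}^{s-1}\Big(f_r(n+jq)^2+f_r(n+(k+j)q)^2\Big).$$
If $n$ is uniform in a given class modulo $s$ and $j$ is uniform in $\{0,\dots,s-1\}$, then $n+jq$ is uniform modulo $r$. Restricting $q$ to a class modulo $s$ multiplies the mean of a nonnegative function by at most $s$. Therefore
$$\M_sY_r^2\le3sv_r+6s^2e_r\ll sh\eta,$$
and the claim follows from \eqref{eq:count}.
\end{proof}

By the claim and Lemmas~\ref{lem:moments} and~\ref{lem:square},
\begin{equation}\label{eq:Ynorm}
\|Y\|_{2m}\lessapprox h\eta^{1/2}+K.
\end{equation}
Now let $(n,q)$ be uniform in $[N]\times[\lfloor N^{1/2}\rfloor]$. The function $Y^{2m}$ is a sum of at most $(2k)^{2m}$ products, each with period and size at most $(2k)^{2m}$. Hence $\E Y^{2m}=\M Y^{2m}+o(1)$ by \eqref{eq:N}, and \eqref{eq:Ynorm} remains true for this distribution. Similarly, substituting $x=n+iq$ gives
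$$\E XY_r=\sum_{i=0}^{k-1}\M\big(P_rf(x)Y_r(x-iq,q)\big)+O(k^3N^{-1/2})=v_r+O(k^3N^{-1/2}),$$
because only the component $f_r$ of $P_rf$ correlates with $Y_r$. So $\E XY\gtrapprox h$.

By Lemma~\ref{lem:energy}(i) and $|X|\le k$, we have $\|X\|_{2m/(2m-1)}\ll Kk^{1/(2m)}\lessapprox K$. H\"older's inequality now gives
$$h\lessapprox K(h\eta^{1/2}+K).$$
So either $K\eta^{1/2}\gtrapprox1$ or $K^2\gtrapprox h$. In view of \eqref{eq:hlarge}, both alternatives give $K^3\gtrapprox k$.
\end{proof}

\section{A trilinear estimate}\label{sec:tri}
A third moment of sums over progressions leads to triples of frequencies that sum to zero and satisfy a second linear relation with small coefficients. The following lemma bounds the total weight of such triples. We state it abstractly so that it covers both rational and irrational frequencies.

\begin{lemma}\label{lem:tri}
Let $\Gamma$ be a finite set, let $F:\Gamma\to[0,\infty)$, and let $1\le H\le k^2$. Let $\pi$ map $\Gamma$ to an abelian group, with $\pi(\xi)$ of order $r(\xi)\le k^C$. Let $\mathcal T\subset\Gamma^3$ be a set of triples in which any two entries determine the third. Suppose that each triple carries a label $(a_1,a_2,a_3)\in\Z^3\setminus\{0\}$ with $a_1+a_2+a_3=0$ and $|a_i|\le H$, and that the following hold.
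\begin{enumerate}[(i)]
\item For every triple, $\sum_i\pi(\xi_i)=0$ and $a_j\pi(\xi_i)=a_i\pi(\xi_j)$ for all $i,j$.
\item For every $r$, we have $\sum_{r(\xi)=r}F(\xi)^2\ll\eta$.
\item Let $i\ne l$. Given $\xi_l$, the value $r=r(\xi_i)$ and a label with $a_l\ne0$, the number of triples with these data is $\lessapprox(a_l,r)H/|a_l|$.
\end{enumerate}
Then
$$\sum_{\mathcal T}F(\xi_1)F(\xi_2)F(\xi_3)\lessapprox H\eta^{1/2}\sum_{\xi\in\Gamma}F(\xi)^2.$$
\end{lemma}
\begin{proof}
For a triple, put $r_i=r(\xi_i)$, $L=\operatorname{lcm}(r_1,r_2,r_3)$ and $u_i=L/r_i$. We first check that for $i\neq l$,
\begin{equation}\label{eq:div}
u_i\mid r_l,\qquad u_i\mid a_i,\qquad(a_l,r_i)=\frac{u_l}{u_i}(a_i,r_l).
\end{equation}
Since the $\pi(\xi_i)$ sum to zero, $L$ is the least common multiple of any two of the $r_i$. This gives the first assertion. By (i), the integer $a_ir_i$ annihilates all three group elements, which gives the second. The third comes from comparing the orders of $a_l\pi(\xi_i)$ and $a_i\pi(\xi_l)$.

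At most one entry of a label vanishes. We split $\mathcal T$ into $\lessapprox1$ classes according to which entry vanishes, if any, and according to the dyadic ranges $U_i\le u_i<2U_i$. Fix a class. Let $j$ be the index with $a_j=0$ if there is one, and otherwise an index with $U_j$ maximal. Call the other two indices $i$ and $l$, and write $S=\sum_\Gamma F^2$.

Given $\xi_i$, the order $r_j=r_iu_i/u_j$ takes $\lessapprox U_i$ values, because $u_j\mid r_i$. So by (ii), summing over the triples in the class,
\begin{equation}\label{eq:first}
\sum F(\xi_i)^2F(\xi_j)^2\lessapprox U_i\eta S.
\end{equation}

Next we count the triples in the class with a given $\xi_l$. We choose in turn the divisors $u_i,u_j$ of $r_l$, the nonzero integer $a_i$, the multiple $a_j$ of $u_j$, and the divisor $u_l$ of $a_l=-a_i-a_j\ne0$. These choices determine $r_i$. By (iii) and \eqref{eq:div}, they leave
$$\lessapprox\frac{U_l}{U_i}\,(a_i,r_l)\,\frac H{|a_l|}$$
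triples. For fixed $a_i$ and $u_j$, the possible values of $a_l$ have modulus at least $U_l$. Either there is only one of them, or they are separated by $u_j\ge U_l$. In both cases $\sum_{a_j}1/|a_l|\lessapprox1/U_l$. Also $\sum_{0<|a_i|\le H}(a_i,r_l)\le2H\tau(r_l)$. Hence $\xi_l$ lies in $\lessapprox H^2/U_i$ triples of the class, and summing over these triples,
\begin{equation}\label{eq:second}
\sum F(\xi_l)^2\lessapprox H^2S/U_i.
\end{equation}
The lemma follows from \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality.
\end{proof}

\section{A polynomial threshold for one-sided irregularities}\label{sec:main}
We now handle the remaining frequencies and prove Theorem~\ref{th:lower}. We begin with rationals of larger denominator. Differences $q$ that are multiples of a denominator could dominate a third moment, so we use a test function whose coefficients sum to zero.

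\begin{proposition}\label{prop:large}
If $f$ is $K$-admissible and $E:=\sum_{2k<r\le R}e_r\ge k^{-2\delta}$, then $K\gtrapprox k^{1/3}$.
\end{proposition}
\begin{proof}
Assume that $K\le k^{1/3}$. Let $\Omega$ be the set of points of $\Q/\Z$ with order in $(2k,R]$, and let $g(x)=\sum_{\xi\in\Omega}\hat f(\xi)e(\xi x)$, a real function. Put $c_i=1$ for $0\le i<k$, $c_i=-1$ for $k\le i<2k$, and $c_i=0$ otherwise. Let $Q=\lfloor N^{1/2}\rfloor$, take $(n,q)$ uniform in $[N-kQ]\times[Q]$, and set
$$u=K-X(n,q)\ge0,\qquad Y=\sum_ic_ig(n+iq).$$
For $\xi_2,\xi_3\in\Omega\cup\{0\}$ and $0\le l<k$ we have
$$\E f(n+lq)e\big(\xi_2(n+iq)+\xi_3(n+jq)\big)=\hat f(-\xi_2-\xi_3)\,1_{(i-l)\xi_2+(j-l)\xi_3=0}+O(R^2N^{-1/2}),$$
and likewise with the constant function $1$ in place of $f$. By \eqref{eq:N}, these errors contribute $o(1)$ in everything that follows. The large sieve gives $\sum_{r\le R^2}e_r\le2$. Since every element of $\Omega$ has order greater than $2k$, we obtain
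$$\E u\ll K,\qquad K\E Y=o(1),\qquad\E Y^2=2kE+o(1)\ll k,\qquad\E XY=kE+o(1).$$
As $Kk\le k^2\eta^{1/2}$, Lemma~\ref{lem:cs} reduces our task to showing that $|\E XY^2|\lessapprox k^2\eta^{1/2}$.

Write $\xi_1=-\xi_2-\xi_3$ and $c(a,b)=\sum_{l=0}^{k-1}c_{l+a}c_{l+b}$. Then
$$\E XY^2=\sum_{\xi_2,\xi_3\in\Omega}\hat f(\xi_1)\hat f(\xi_2)\hat f(\xi_3)W(\xi_2,\xi_3)+o(1),\qquad W(\xi_2,\xi_3)=\sum_{v\in\mathcal L}c(v),$$
where $\mathcal L=\{(a,b)\in\Z^2:a\xi_2+b\xi_3=0\}$ is a lattice of full rank. Replacing $W$ by $W-k$ changes the sum by $kN^{-1}\sum_xf(x)g(x)^2\ll k$, which is acceptable.

Let $\lambda_1\le\lambda_2$ be the successive minima of $\mathcal L$ in the supremum norm. The function $c(a,b)$ is supported in $[-2k,2k]^2$, is bounded by $c(0,0)=k$, and is $4$-Lipschitz in each variable. Its sum over $\Z^2$ is zero. If $\lambda_1>2k$, then $W-k=0$. Otherwise we claim that
\begin{equation}\label{eq:W}
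|W-k|\ll k^2/\lambda_1.
\end{equation}
If $\lambda_2>2k$, this holds because only $O(k/\lambda_1)$ lattice points contribute. If $\lambda_2\le2k$, choose a set $\mathcal D$ of representatives for $\Z^2/\mathcal L$, each of norm at most $2\lambda_2$. Since $\sum_{v\in\mathcal L}\sum_{d\in\mathcal D}c(v+d)=0$, we have
$$|W|\le\sum_{v\in\mathcal L}\max_{d\in\mathcal D}|c(v)-c(v+d)|\ll\frac{k^2}{\lambda_1\lambda_2}\cdot\lambda_2,$$
which proves \eqref{eq:W}.

For each dyadic $H\le2k$, consider the triples with $H\le\lambda_1<2H$. Label such a triple by $(b-a,-b,a)$, where $(a,b)$ is a shortest nonzero vector of $\mathcal L$. We apply Lemma~\ref{lem:tri}, with $4H$ in place of $H$, to the set $\Gamma$ of points of order at most $R^2$, with $F=|\hat f|$ and $\pi$ the identity. Condition (i) is immediate, and (ii) is Lemma~\ref{lem:energy}(iii). Condition (iii) holds because the equations $a_l\xi_i=a_i\xi_l$ and $r\xi_i=0$ have at most $(a_l,r)$ solutions $\xi_i$. By \eqref{eq:W}, these triples contribute $\lessapprox(k^2/H)\cdot H\eta^{1/2}$. Summing over $H$ completes the proof.
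\end{proof}

We turn to the frequencies that are far from all these rationals. On $[N]$ we have $f(x)=\sum_\xi\hat f(\xi)e(\xi x)$, where $\xi$ runs over $\mathcal G=\frac1N\Z/\Z$. Call $\xi\in\mathcal G$ \emph{major} if $\|r\xi\|\le R/N$ for some $1\le r\le R$, and \emph{minor} otherwise. There are at most $3R^2$ major frequencies.

\begin{proposition}\label{prop:minor}
If $f$ is $K$-admissible and $\sum_{\xi\text{ minor}}|\hat f(\xi)|^2\ge k^{-2\delta}$, then $K\gtrapprox k^{1/3}$.
\end{proposition}
\begin{proof}
Assume that $K\le k^{1/3}$. Write $F=|\hat f|$, and refer to $\sum_{\xi\in S}F(\xi)^2$ as the energy of a set $S\subset\mathcal G$.

\medskip
\emph{The test function.} If the minor frequencies with $F\le k^{-4}$ have energy at least $k^{-2\delta}/2$, let $\Omega$ be the set of them. We call this the \emph{uniform case}.

Otherwise the minor frequencies with $F>k^{-4}$ have at least this much energy, and we prune them by ball growing, as in \cite{awerbuch}. Call $\xi,\xi'$ \emph{adjacent} if $\|a\xi-a'\xi'\|\le k^3/N$ for some integers $0<|a|,|a'|\le k^3$. Pick one of the frequencies as a centre, and let $S_j$ be the ball of radius $j$ about it in the resulting graph. The energy of $S_j$ lies between $k^{-8}$ and $1$. So for some $1\le j\le J$, the energy of $S_{j+1}$ is at most $k^\delta$ times that of $S_j$. Keep $S_j$ as a \emph{cluster}, delete $S_{j+1}$ from the graph, and repeat until nothing is left. The clusters are symmetric, and no two of them contain adjacent elements. Let $\Omega$ be their union. We call this the \emph{clustered case}.

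In both cases $\Omega$ is symmetric and has energy $E\ge k^{-3\delta}/2$. Put $g(x)=\sum_{\xi\in\Omega}\hat f(\xi)e(\xi x)$. One of $g$ and $f-g$ has at most $3R^2+k^8$ frequencies, so $|g|\le R^3$.

Let $\gamma=k^{-4\delta}$, $\Delta=k^{6\delta}$ and $Q=\gamma N/(2k)$. Choose a smooth unimodal function $\psi:\mathbf R\to[0,1]$ that is supported in $[\gamma,1-\gamma]$, equals $1$ on $[2\gamma,1-2\gamma]$, and satisfies $\psi^{(j)}\ll_j\gamma^{-j}$. Fix a nonzero smooth function $\phi:\mathbf R\to[0,1]$ supported in $[0,1]$. Choose $n$ and $q$ independently, with probabilities proportional to $\psi(n/N)$ and $\phi(q/Q)$. The progression $x_i=n+iq$, $0\le i<k$, then lies in $[N]$. Set
$$u=K-X(n,q)=\sum_{i=0}^{k-1}(\eta-f(x_i))\ge0,\qquad Y=\sum_{i=0}^{k-1}g(x_i).$$
By Poisson summation and \eqref{eq:N},
\begin{equation}\label{eq:decay}
|\E e(n\theta+q\theta')|\le N^{-10}\quad\text{unless}\quad\|\theta\|\le\Delta/N\ \text{ and }\ \|\theta'\|\le k\Delta/N.
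\end{equation}

\emph{First and second moments.} Applying \eqref{eq:weight} with $P=[N]$ gives $\E u\ll K$. Since the frequencies of $g$ are minor, \eqref{eq:decay} shows that $\E g(x_j)$, $\E f(x_i)g(x_j)$ and $\E g(x_i)g(x_j)$ are all $O(N^{-8})$ for $i\ne j$. Moreover
$$\frac1N\sum_x\psi\Big(\frac{x-iq}N\Big)f(x)g(x)=E+O(\sqrt{\gamma E})\ge E/2.$$
Hence $|\E uY|\gtrapprox k$. By Lemma~\ref{lem:cs}, it remains to prove that
\begin{equation}\label{eq:goal}
\sum_i\E ug(x_i)^2\lessapprox kK\qquad\text{and}\qquad\Sigma:=\Big|\sum_{i_1}\sum_{i_2\ne i_3}\E f(x_{i_1})g(x_{i_2})g(x_{i_3})\Big|\lessapprox k^2\eta^{1/2}.
\end{equation}

\emph{The diagonal terms.} Fix $i$ and $x=x_i$. As a function of $q$, the weight $w(q)=\psi((x-iq)/N)\phi(q/Q)$ has total variation $O(1)$. For $l\ne i$, we apply \eqref{eq:weight} to the class of $x$ modulo $a=|l-i|$ in $[N]$, and find that
$$\sum_qw(q)\big(\eta-f(x+(l-i)q)\big)\le O\Big(\frac Na\big(\eta+|P_af(x)|\big)\Big).$$
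Therefore
$$\E ug(x_i)^2\ll\frac1N\sum_{x\in[N]}g(x)^2\Big(1+\sum_{1\le a<k}Z_a(x)\Big),\qquad Z_a=\frac k{\gamma a}\big(\eta+|P_af|\big).$$
By Lemma~\ref{lem:energy}(ii), we have $\sum_{s\mid a}\M_sZ_a\le\sum_{s\mid a}s\M Z_a\lessapprox K$ for every $s$. So $\|\sum_aZ_a\|_m\lessapprox K$ by Lemma~\ref{lem:moments}. The same holds for the uniform measure on $[N]$, since each product of $m$ of the $Z_a$ is nonnegative with period at most $N$. Finally $\|g^2\|_{m/(m-1)}\le R^{6/m}\le k^\delta$, and H\"older's inequality gives the first bound in \eqref{eq:goal}.

\medskip
\emph{The off-diagonal terms.} For $\xi_2,\xi_3\in\Omega$, let $\nu(\xi_2,\xi_3)$ be the number of integer pairs $(a,b)$ with
\begin{equation}\label{eq:rel}
a\ne b,\qquad|a|,|b|\le k,\qquad\|a\xi_2+b\xi_3\|\le2k\Delta/N.
\end{equation}
Such a pair has $ab\ne0$, because $\xi_2$ and $\xi_3$ are minor. Expand $f$ and $g$ into their frequencies, put $a=i_2-i_1$ and $b=i_3-i_1$, and use \eqref{eq:decay}. For some integer $|t|\le\Delta$, which we now fix, we get
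\begin{equation}\label{eq:Sigma}
\Sigma\lessapprox1+k\sum_{\xi_2,\xi_3\in\Omega}F(\xi_1)F(\xi_2)F(\xi_3)\nu(\xi_2,\xi_3),\qquad\xi_1=t/N-\xi_2-\xi_3.
\end{equation}

In the uniform case, fix $(a,b)$. The pairs $(\xi_1,\xi_2)$ for which \eqref{eq:rel} holds form a bipartite graph with all degrees $O(k\Delta)$, since $b\ne0$ and $a-b\ne0$. So the sum of $F(\xi_1)F(\xi_2)$ over them is $O(k\Delta)$. As $F(\xi_3)\le k^{-4}$, we conclude that $\Sigma\lessapprox1$.

From now on we are in the clustered case. We first show that a pair with many relations has a short and accurate one.

\begin{claim}\label{cl:label}
If $H\ge1$ and $\nu(\xi_2,\xi_3)\ge2k/H$, then there are nonzero integers $a_1,a_2,a_3$ with sum zero such that $|a_i|\le2H$ and $\|a_j\xi_i-a_i\xi_j\|\le3H\Delta/N$ for all $i,j$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:label}]
Two solutions of \eqref{eq:rel} give $\|(ab'-a'b)\xi_2\|\le4k^2\Delta/N$. Since $\xi_2$ is minor, they are proportional. So the solutions are $\pm d(\alpha,\beta)$, where $(\alpha,\beta)$ is primitive and $d$ runs over a set of at least $k/H$ integers in $[k]$.

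Put $\theta=\alpha\xi_2+\beta\xi_3$. Each such $d$ provides a fraction with denominator $d$ within $2k\Delta/N$ of $\theta$, and these fractions coincide since $N$ is large. Let $d_0$ be their reduced denominator. Then $d_0\mid d$ and $\|d\theta\|=(d/d_0)\|d_0\theta\|$ for each $d$. Taking the largest $d$, which is at least $d_0k/H$, we see that $(a,b)=d_0(\alpha,\beta)$ satisfies $|a|,|b|\le H$ and $\|a\xi_2+b\xi_3\|\le2H\Delta/N$. The integers $(a_1,a_2,a_3)=(b-a,-b,a)$ have the required properties.
\end{proof}

If $\nu(\xi_2,\xi_3)>0$, then $\xi_2$ and $\xi_3$ are adjacent and so lie in one cluster $S$. Let $\Gamma_S$ be the set of all entries of the triples $(\xi_1,\xi_2,\xi_3)$ with $\xi_2,\xi_3\in S$ and $\nu>0$. Since $\nu$ is even, Claim~\ref{cl:label} applies to these triples with $H=k$. So each $\xi\in\Gamma_S$ satisfies $\|a\xi-a'\xi'\|\le3k\Delta/N$ for some $\xi'\in S$ and $0<|a|,|a'|\le2k$. If $\xi$ belonged to $\Gamma_S$ for two different clusters, eliminating $\xi$ would produce adjacent elements of these clusters. Hence the sets $\Gamma_S$ are disjoint.

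Fix a cluster $S$, and represent its centre by a real number $\xi_0$. Every $\xi\in\Gamma_S$ is joined to $\xi_0$ by at most $J+1$ adjacencies. Composing these gives $\|a\xi-a'\xi_0\|\le B/N$ for some $0<|a|,|a'|\le B$. We may therefore fix $\lambda(\xi)=a'/a\in\Q$ and $\rho(\xi)\in\frac1a\Z/\Z$ with
\begin{equation}\label{eq:model}
\|\xi-\lambda(\xi)\xi_0-\rho(\xi)\|\le B/N.
\end{equation}
In these coordinates, approximate relations become exact.

\begin{claim}\label{cl:exact}
Let $\xi_1,\xi_2,\xi_3\in\Gamma_S$, and let $|n_i|\le B$ be integers with $\|\sum_in_i\xi_i\|\le B/N$. Then $\lambda:=\sum_in_i\lambda(\xi_i)$ and $\rho:=\sum_in_i\rho(\xi_i)$ both vanish.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:exact}]
We have $\|\lambda\xi_0+\rho\|\le4B^2/N$. There is a positive integer $d\le B^3$ with $d\lambda\in\Z$ and $d\rho=0$. Then $|d\lambda|\le3B^5\le R$ and $\|d\lambda\xi_0\|\le4B^5/N\le R/N$. As $\xi_0$ is minor, $\lambda=0$. It follows that $\|\rho\|<1/d$, so $\rho=0$.
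\end{proof}

Let $\pi(\xi)=(\lambda(\xi)\bmod1,\rho(\xi))\in(\Q/\Z)^2$, which has order $r(\xi)\le B$. For each dyadic $1\le H\le2k$, consider the triples from $S$ with $2k/H\le\nu<4k/H$, labelled as in Claim~\ref{cl:label}. We check the conditions of Lemma~\ref{lem:tri}, with $2H$ in place of $H$.

Condition (i) follows from Claim~\ref{cl:exact}.

For (ii), Dirichlet's theorem gives $1\le q_0\le8kB^2$ with $\|q_0\xi_0\|\le1/(8kB^2)$. If $r(\xi)=r$, then $r\rho(\xi)=0$ and $r\lambda(\xi)$ is an integer of modulus at most $B^2$. So \eqref{eq:model} gives
$$\|q_0r\xi\|\le\frac1{8k}+\frac{8kB^4}N\le\frac1{4k},$$
and we apply Lemma~\ref{lem:energy}(iii) with $q=q_0r$.

For (iii), suppose that $\xi_l$, the label and $r=r(\xi_i)$ are given. By Claim~\ref{cl:exact}, $\lambda(\xi_i)$ is determined and $\rho(\xi_i)$ has at most $(a_l,r)$ possible values. Each value confines $\xi_i$ to an arc of length $2B/N$. On this arc, the inequality $\|a_l\xi_i-a_i\xi_l\|\le3H\Delta/N$ holds at no more than $1+6H\Delta/|a_l|\lessapprox H/|a_l|$ points of $\mathcal G$.

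Lemma~\ref{lem:tri} and \eqref{eq:Sigma} now give
$$\Sigma\lessapprox1+k\sum_H\frac kH\cdot H\eta^{1/2}\sum_S\sum_{\xi\in\Gamma_S}F(\xi)^2\lessapprox k^2\eta^{1/2},$$
since the sets $\Gamma_S$ are disjoint. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Take $c=\delta$, with $\delta$ small in terms of $\varepsilon$. Let $K$ be the larger of $1$ and the greatest sum of $f$ over a $k$-term progression, so that $f$ is $K$-admissible. It suffices to show that $K\gtrapprox k^{1/3}$.

Apply Lemma~\ref{lem:window} to intervals with lengths in $[k^C,2k^C]$, taking $\Theta(V)$ to be the mean of $f^2$ on $V$. At the cost of multiplying $K$ by $O(k^\delta)$, we may then assume that $k^C\le N\le2k^C$ and $\sum_{\xi\in\mathcal G}|\hat f(\xi)|^2\ge k^{-\delta}/2$. By Proposition~\ref{prop:minor}, we may also assume that the major frequencies have energy $E\ge k^{-\delta}/4$.

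Let $G(x)=\sum_{\xi\text{ major}}\hat f(\xi)e(\xi x)$, so that $fG$ and $G^2$ both have mean $E$ on $[N]$. Partition $[N]$ into intervals $V$ with lengths between $\lceil N^{1/2}\rceil$ and $2\lceil N^{1/2}\rceil$. Let $\Theta(V)$ be the quantity $\sum_{r\le R}e_r$ formed from the restriction of $f$ to $V$. It is at most $2$ by the large sieve.

On $V$ we have $G=G_V+O(R^3N^{-1/2})$, where $G_V$ is a trigonometric polynomial whose frequencies are fractions with denominator at most $R$. The mean over $V$ of $e((\xi-\xi')x)$, for two distinct such fractions, is $O(R^2N^{-1/2})$. So the squared $\ell^2$-norm of the coefficients of $G_V$ is at most twice the mean of $|G_V|^2$ on $V$. Two applications of the Cauchy--Schwarz inequality give
$$E\le(2E\overline\Theta)^{1/2}+O(R^3N^{-1/2}),$$
where $\overline\Theta$ is the weighted average of $\Theta(V)$. Hence $\overline\Theta\ge k^{-\delta}/12$.

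By Lemma~\ref{lem:window}, there is an interval $V$ with $\Theta(V)\ge2k^{-2\delta}$ on which $f$ is $O(k^\delta K)$-admissible. Its length satisfies \eqref{eq:N}. One of Propositions~\ref{prop:small} and~\ref{prop:large} applies on $V$, and gives $K\gtrapprox k^{1/3}$.
\end{proof}

\section{Sharpness of the exponent}\label{sec:sharp}
We prove Theorem~\ref{th:upper} using sequences that are negative on one residue class modulo each of many primes of size about $k^{2/3}$. A progression whose difference is divisible by one of these primes can avoid the corresponding class, but it gains only about $k^{1/3}$ by doing so. Every other class is met the expected number of times up to an error of at most $1$, and these errors exhibit square-root cancellation.

Let $N\ge k^2$ with $k$ large. Let $\mathcal P$ be a set of primes in $[y,k]$ such that $\sigma=\sum_{p\in\mathcal P}1/p$ satisfies $k^{-1/2}\le\sigma\le1/2$. Given residues $x_p\bmod p$, put
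$$\omega(n)=\#\{p\in\mathcal P:p\mid n+x_p\},\qquad\overline\omega=\frac1N\sum_{n\in[N]}\omega(n),\qquad s_n=\frac2\sigma\big(\overline\omega-\omega(n)\big).$$
We have $|\overline\omega-\sigma|\le|\mathcal P|/N\le1/k$, so $\sigma/2\le\overline\omega\le3/4$. As $\omega(n)$ is a nonnegative integer, the sequence satisfies \eqref{eq:class} with $\Lambda=2\sigma^{-1}\max_{n\in[N]}\omega(n)$.

Let $P\subset[N]$ be a $k$-term progression with difference $q$, and put
$$Z_p=\frac kp-\#\{n\in P:p\mid n+x_p\}.$$
Always $Z_p\le k/y$, and at most $\log N/\log y$ primes in $\mathcal P$ divide $q$. Hence
\begin{equation}\label{eq:example}
\frac\sigma2\sum_{n\in P}s_n\le1+\frac{k\log N}{y\log y}+\sum_{p\in\mathcal P,\ p\nmid q}Z_p.
\end{equation}
If $p\nmid q$, then $|Z_p|\le1$, and $Z_p$ has mean zero when $x_p$ is uniform modulo $p$. There are at most $N^2$ progressions to consider.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
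(a) We may assume that $\varepsilon<1/2$. Take $y=k^{2/3}$, and let $\mathcal P$ consist of the primes in $[y,y^{1+\varepsilon}]$. By Mertens' theorem, $\sigma\to\log(1+\varepsilon)$ as $k\to\infty$. Fix an integer $t>3C/\varepsilon$, choose $x$ uniformly in $[k^{4t}]$, and put $x_p=x$ for every $p$. Then
$$\omega(n)\le\frac{\log(k^{4t}+N)}{\log y}=O_{\varepsilon,C}(1),$$
so $\Lambda$ may be taken to depend only on $\varepsilon$ and $C$.

A product of $2t$ of the $Z_p$ with $p\nmid q$ is bounded by $1$ and has period at most $k^{2t}$ in $x$. So its expectation is within $O(k^{-2t})$ of the value for independent uniform residues. Summing over the at most $k^{2t}$ products, we obtain
$$\E\Big(\sum_{p\nmid q}Z_p\Big)^{2t}\ll_t|\mathcal P|^t\le k^{2t(1+\varepsilon)/3}.$$
The last sum in \eqref{eq:example} therefore exceeds $k^{1/3+2\varepsilon/3}$ with probability $O_t(k^{-2t\varepsilon/3})=o(N^{-2})$. For some $x$ this happens for no progression. Then \eqref{eq:example} gives $\sum_{n\in P}s_n\le k^{1/3+\varepsilon}$ for every $P$, once $k$ is large.

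(b) Take $y=(k^2\log N)^{1/3}$, so that $k^{2/3}\le y\le k^{5/6}$, and let $\mathcal P$ consist of the primes in $[y,2y]$. Then $\sigma\asymp1/\log k$ and $|\mathcal P|\ll y/\log k$. Choose the $x_p$ independently and uniformly.

The probability that $\omega(n)\ge j$ is at most $\sigma^j\le2^{-j}$. So with probability $1-o(1)$ we have $\omega(n)\le3\log N$ for all $n\in[N]$, and then $\Lambda\ll\log k\log N$. By Hoeffding's inequality, the last sum in \eqref{eq:example} exceeds $(6|\mathcal P|\log N)^{1/2}$ with probability at most $N^{-3}$. Hence some choice of residues satisfies the bound on $\Lambda$ and has
$$\sum_{n\in P}s_n\ll\frac{k\log N}y+(y\log k\log N)^{1/2}\ll k^{1/3}(\log N)^{2/3}(\log k)^{1/2}$$
for every $k$-term progression $P\subset[N]$.
\end{proof}

\end{document}
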